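\documentclass[10pt,oneside]{amsart}
\usepackage[scale=.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bv}{\bar v}
\newcommand{\tv}{\tilde v}
\newcommand{\bO}{\overline\Omega}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pa}{\partial}

\begin{document}

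\title[A complete Chebyshev test for steady states]{A complete Chebyshev test for the existence and the Morse index of steady states of parabolic PDEs in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breden, Cadiot and Zurek recently gave sufficient conditions, in $\ell^1$ spaces of Chebyshev coefficients, for validating a steady state of a semilinear parabolic PDE on an interval and counting its unstable eigenvalues. Their count assumes an a priori bound on those eigenvalues and the invertibility of the leading operator. We remove both assumptions, pass from the interval to cubes of any dimension with boundary conditions of product type, and obtain a finite test which is necessary as well as sufficient: it validates a steady state, together with its Morse index, if and only if that steady state is hyperbolic. The main ingredient is an explicit resolvent bound in the algebra of absolutely convergent Chebyshev series. It is uniform in the spectral parameter, and its rate of decay in the Chebyshev index is optimal. We also prove that all steady states belong to this algebra, despite their edge and corner singularities.
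\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega=(-1,1)^d$ and $m=lp$, where $d,l,p$ are positive integers. This paper deals with the parabolic problems
\begin{equation}\label{eq:pde}
\begin{cases}
\pa_t v=Lv+Q(v) & \text{in }\Omega,\\
BA^nv=0 & \text{on }\{x_a=\pm1\},\text{ for } B\in\cB_a^\pm,\ 0\le n<p,\ 1\le a\le d,
\end{cases}
\end{equation}
where
\[
L=-A^p,\qquad A=A_1+\dots+A_d,\qquad A_a=(-1)^l\pa_{x_a}^{2l}.
\]
Each $\cB_a^\pm$ is an arbitrary family of $l$ linearly independent operators $\sum_{j<2l}\gamma_j\pa_{x_a}^j$ with real constant coefficients. The term $Q(v)$ is a real polynomial in $x$ and in the derivatives $\pa^\alpha v$, $|\alpha|\le q$, for some $q\le 2m-1$. For $d=p=1$, the leading term is $(-1)^{m+1}\pa_x^{2m}$, with $m$ arbitrary conditions at each endpoint. For $l=p=1$, it is the Laplacian, with a Dirichlet, Neumann or Robin condition on each face. The case $l=1$, $p=2$ contains the Cahn--Hilliard, Swift--Hohenberg and Kuramoto--Sivashinsky equations with Navier or Neumann conditions.

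Let $\cD$ be the space of functions $v\in C^{2m-1}(\bO)$ which satisfy the boundary conditions and for which the distribution $Lv$ belongs to $C(\bO)$. A \emph{steady state} is a real $\tv\in\cD$ such that
\begin{equation}\label{eq:steady}
L\tv+Q(\tv)=0.
\end{equation}
Writing $DQ(v)=\sum_{|\alpha|\le q}Q_\alpha(v)\pa^\alpha$, its stability is governed by the eigenvalue problem
\begin{equation}\label{eq:evp}
Hw=\lambda w,\qquad w\in\cD,\qquad H=L+DQ(\tv).
\end{equation}
We call $\tv$ \emph{hyperbolic} if no eigenvalue lies on the imaginary axis. Its \emph{Morse index} is the number of eigenvalues with positive real part, counted with algebraic multiplicity.

Both~\eqref{eq:steady} and~\eqref{eq:evp} are standard targets of computer-assisted proofs. Methods set in Sobolev spaces apply on fairly general domains~\cite{NPW}, and can exclude eigenvalues of non-self-adjoint operators from a given region~\cite{WNPN}. Spectral methods set in an $\ell^1$ Banach algebra handle polynomial nonlinearities in the same way in every dimension. With Fourier series they also give access to stability~\cite{AK,vdBB}, but the problem must then have a smooth periodic extension. Chebyshev series lift this restriction for ordinary differential equations~\cite{LR}.

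The closest work to ours is that of Breden, Cadiot and Zurek~\cite{BCZ}, who use the sparse Gegenbauer representation of derivatives~\cite{OT} to treat the case $d=p=1$. Their main results, \cite[Theorems 4.6 and 4.9]{BCZ}, give the Morse index of a validated steady state under three kinds of hypotheses. The operator $L$ has to be invertible. A bound $\lambda_{\max}$ on the modulus of the eigenvalues with nonnegative real part has to be supplied, by a separate argument for each equation. Finally, some disks computed from an approximate diagonalization have to be suitably located, and it is not shown that this can always be achieved. The case of rectangular domains in higher dimension is left open in~\cite{BCZ}.

We prove the following for the whole class~\eqref{eq:pde}, with no further hypothesis. A \emph{certificate} (Definition~\ref{def:cert}) consists of finitely many polynomials and numbers, and is \emph{valid} if it satisfies two explicit inequalities.
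\begin{itemize}
\item A valid certificate proves that there is a steady state in an explicit ball, that it is hyperbolic, and that its Morse index is the number of roots of an explicit polynomial in a half-disk (Theorems~\ref{th:existence} and~\ref{th:count}).
\item Every hyperbolic steady state has a valid certificate, and we bound the truncation size that is needed (Theorem~\ref{th:complete}).
\end{itemize}

For $d\ge2$ the inverse of $L$ is no longer banded up to finitely many rows, and its columns need not even be smooth functions. The compactness estimates of~\cite{BCZ} therefore have to be replaced. Let $J\le2m-1$ be the highest order of the boundary conditions in~\eqref{eq:pde}, let $T_k$, $k\in\N_0^d$, be the tensor Chebyshev polynomials, and let $\|\cdot\|_1$ be the $\ell^1$ norm of the Chebyshev coefficients. Theorem~\ref{th:resolvent} provides explicit constants $\rho_0$ and $C_*$ such that
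\begin{equation}\label{eq:main}
\big\|\pa^\alpha(\lambda-L)^{-1}T_k\big\|_1\le C_*\,\rho^{|\alpha|-2m}\min\Big\{1,\frac{\rho}{|k|_\infty}\Big\}^{\sigma_{|\alpha|}},
\qquad \sigma_j=\min\{2m-j,\ 2(2m-J)\},
\end{equation}
whenever $|\alpha|<2m$, $\Re\lambda\ge0$ and $\rho=|\lambda|^{1/2m}\ge\rho_0$. The decay in $k$ gives compactness, and the decay in $\lambda$ makes $\lambda_{\max}$ unnecessary. The exponents $\sigma_j$ are optimal for every choice of boundary conditions (Proposition~\ref{prop:sharp}). In dimension one, the boundary exponent $2(2m-J)$ is twice that of the general bound in~\cite[Proposition 2.15]{BCZ}.

Several of our tools come from earlier work. We start from a first order tridiagonal system which was analyzed for real parameters, in the context of time integration, by Cyranka and Lessard~\cite{CyL} and by Cadiot and Lessard~\cite{CaL}. We need complex parameters and give a different proof. Boundary conditions are handled by the determinant argument going back to Birkhoff~\cite{Bir}; in particular, the mere existence of some $\lambda_{\max}$ is classical. Eigenvalues are counted by a homotopy of compact operators, as in~\cite{BCZ}. We control it on a contour, in the manner of the operator Rouch\'e theorem~\cite{GS}; see~\cite{WB} for a recent validated use of contours. We have not optimized $C_*$ and we report no computations. Section~\ref{ssec:limits} discusses this point and the role of the product structure.

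Section~\ref{sec:linear} is devoted to~\eqref{eq:main} and to the regularity of steady states. Certificates are introduced in Section~\ref{sec:NK}, where they yield existence, and Section~\ref{sec:stability} contains the results on the Morse index. Section~\ref{sec:examples} specializes to the interval and to the Laplacian. The first order estimate and the optimality of the exponents are proved in Appendices~\ref{app:first} and~\ref{app:sharp}.

\section{The linear problem in the algebra of Chebyshev series}\label{sec:linear}

After fixing notation in Section~\ref{ssec:spaces}, we estimate the resolvent on an interval in Section~\ref{ssec:interval} and the associated semigroup in Section~\ref{ssec:semigroup}. Semigroups factorize over the coordinates, which lets us reach the cube in Section~\ref{ssec:cube}. Regularity is treated in Section~\ref{ssec:regularity}.

\subsection{Function spaces and boundary operators}\label{ssec:spaces}

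For $k\in\N_0^d$ let $T_k(x)=\prod_aT_{k_a}(x_a)$, where $T_n(\cos\theta)=\cos n\theta$. We denote by $\cW$ the space of series $f=\sum_kf_kT_k$ with complex coefficients such that $\|f\|_1=\sum_k|f_k|<\infty$. For $d=1$ this is the space $\ell^1_1$ of~\cite{BCZ}. It is a Banach algebra, $\|f\|_\infty\le\|f\|_1$, and the norm of a bounded operator defined on $\cW$ is the supremum of the norms of the images of the $T_k$. The projection onto the modes $|k|_\infty\le N$ is written $\pi^{\le N}$. The Cauchy--Schwarz inequality and Parseval's identity for $f(\cos\theta_1,\dots,\cos\theta_d)$ give
\begin{equation}\label{eq:embed}
\|f\|_1\le C(d)\max_{\alpha\in\{0,1\}^d}\|\pa^\alpha f\|_\infty.
\end{equation}

By Gaussian elimination, we may assume that the operators $B$ of each family $\cB_a^\pm$ have distinct orders $j_B$ and leading coefficient $1$. Let $b$ be the maximum, over all $B$, of the sum of the moduli of the other coefficients. We put
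\[
\nu=2m-J=2l-\max_Bj_B\ge1.
\]

In one variable, integrating $\int(A_au)\phi-u(A_a\phi)$ by parts leaves at each endpoint a nondegenerate bilinear form on jets of order $2l-1$, which pairs $u^{(j)}$ with $\pm\phi^{(2l-1-j)}$. We say that $\phi$ satisfies the \emph{adjoint conditions} if its jets annihilate all the jets allowed by $\cB_a^\pm$. A \emph{test product} is a function $\phi=\prod_a\phi_a(x_a)$ whose factors are smooth and satisfy the adjoint conditions. If $v\in C^{2l-1}(\bO)$, $Av\in C(\bO)$ and $Bv=0$ on the corresponding face for every $B$, then
\begin{equation}\label{eq:green}
\int_\Omega(Av)\phi=\int_\Omega v\,A\phi\qquad\text{for every test product }\phi.
\end{equation}
Indeed, $Av$ is the divergence of the continuous field $((-1)^l\pa_{x_a}^{2l-1}v)_a$. The divergence theorem holds for continuous fields with continuous divergence, by mollification on smaller cubes, and the remaining integrations by parts are classical.

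\subsection{The resolvent on an interval}\label{ssec:interval}

Here and in Section~\ref{ssec:semigroup} we work in one variable, so that $A=(-1)^l\pa_x^{2l}$, and $Bu$ stands for the value at the relevant endpoint. We set $e_z(x)=e^{z(x-1)}$ if $\Re z>0$, and $e_z(x)=e^{z(x+1)}$ if $\Re z<0$.

\begin{lemma}\label{lem:first}
Let $0<c\le1$ and $z\ne0$ with $|\Re z|\ge c|z|$. For every $f\in\cW$, the equation $u'-zu=f$ has a solution such that $|z|\,\|u\|_1\le14c^{-2}\|f\|_1$. Moreover, $\|e_z\|_1\le2c^{-1/2}$.
\end{lemma}

The proof is in Appendix~\ref{app:first}. For continuous $f$ and the supremum norm, the same statements hold with the constants $c^{-1}$ and $1$, by variation of constants from the endpoint where $e_z=1$.

\begin{proposition}\label{prop:interval}
Let $0<\delta\le\pi/2$, and set
\[
c=\sin\frac{\delta}{2l},\qquad \xi_0=\max\{4^lb,\ l/c\},\qquad C_1=40\cdot4^lc^{-5/2},\qquad C_\infty=\tfrac32\,4^lc^{-1}.
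\]
Let $|\arg\zeta|\le\pi-\delta$ and $\xi=|\zeta|^{1/2l}\ge\xi_0$. For every continuous $f$ and all numbers $h_B$, the problem $(\zeta+A)u=f$, $Bu=h_B$ has a unique solution. For $0\le i<2l$ and $\star\in\{1,\infty\}$, it satisfies
\[
\|u^{(i)}\|_\star\le C_\star\,\xi^i\Big(\xi^{-2l}\|f\|_\star+\max_B\xi^{-j_B}|h_B|\Big).
\]
\end{proposition}

\begin{proof}
The $2l$ roots of $\chi(z)=\zeta+(-1)^lz^{2l}$ satisfy $|z|=\xi$ and $|\Re z|\ge c\xi$. Those with $\pm\Re z>0$ have the form $z_\pm\varpi^n$, $0\le n<l$, where $\varpi=e^{\ii\pi/l}$. For each root let $u_z$ be the above solution of $u_z'-zu_z=f$, and put $u_0=\sum_zu_z/\chi'(z)$. The sum $\sum_zz^i/\chi'(z)$ vanishes for $i\le2l-2$ and equals $(-1)^l$ for $i=2l-1$. Hence $u_0^{(i)}=\sum_zz^iu_z/\chi'(z)$ for $i<2l$, and $(\zeta+A)u_0=f$. Since $|\chi'(z)|=2l\xi^{2l-1}$ and $b/\xi\le1/4$,
\[
\|u_0^{(i)}\|_\star\le\gamma_\star\xi^{i-2l}\|f\|_\star,\qquad \xi^{-j_B}|Bu_0|\le\tfrac54\gamma_\star\xi^{-2l}\|f\|_\star,
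\]
with $\gamma_1=14c^{-2}$ and $\gamma_\infty=c^{-1}$.

The general solution is $u_0+\sum_za_ze_z$, so it remains to invert the matrix $(\xi^{-j_B}Be_z)_{B,z}$. Let $V$ be the matrix whose entry is $(z/\xi)^{j_B}$ if $e_z=1$ at the endpoint of $B$, and $0$ otherwise. The entries of the two matrices differ by at most
\[
\max\{b/\xi,\ (1+b/\xi)e^{-2c\xi}\}\le4^{-l}.
\]
Up to unimodular factors in the rows, $V$ consists of two Vandermonde blocks. The nodes $\varpi^{j_B}$ of each block are $l$ distinct $2l$-th roots of unity. The product of the distances from one such root to the $2l-1$ others is $2l$, so the product of the distances from one node to the other nodes is at least $2l\,2^{-l}$. The moduli of the coefficients of each Lagrange polynomial therefore add up to at most $4^{l-1}/l$. It follows that $\|V^{-1}\|_{\ell^\infty\to\ell^1}\le4^l/2$. By a Neumann series, the full matrix is invertible and
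\[
\sum_z|a_z|\le4^l\max_B\xi^{-j_B}|h_B-Bu_0|.
\]
The result follows from $e_z^{(i)}=z^ie_z$ and the bounds on $\|e_z\|_\star$.
\end{proof}

\subsection{The semigroup on an interval}\label{ssec:semigroup}

Until the end of Section~\ref{sec:stability} we fix $\delta=\pi/(8p)$, and we set
\[
\omega_0=\xi_0^{2l},\qquad K=2m+2l,\qquad C_2=\frac{(2p)!}{(\sin\delta)^{2p+1}}\,C_1,\qquad C_3=(4K)^K.
\]
For $t$ in the sector $\Sigma=\{t\ne0:|\arg t|\le\pi/2-2\delta\}$, let $s=s(t)=(\omega_0+1/|t|)^{1/2l}$ and
\[
E(t)=\frac1{2\pi\ii}\int_{\Gamma}e^{t\zeta}(\zeta+A)^{-1}\,d\zeta .
\]
Here $A$ carries the conditions $Bu=0$, and $\Gamma$ is the boundary of $\{|\zeta|\ge s^{2l},\ |\arg\zeta|\le\pi-\delta\}$, oriented upwards. By Proposition~\ref{prop:interval}, $-A$ is sectorial in $C[-1,1]$ and in $\cW$. We use the following standard consequences, which do not require a dense domain~\cite[Section 2.1]{Lun}. The family $E(t)$ is a holomorphic semigroup which commutes with the resolvent and maps into the domain of every power of $A$. The operator $A^nE(t)$ is obtained by inserting $(-\zeta)^n$ in the integral, and $E'=-AE$. Finally, $E(t)u-u=-\int_0^tE(t')Au\,dt'$ for $u$ in the domain of $A$.

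We also use the banded primitive
\[
ST_n=\frac{T_{n+1}}{2(n+1)}-\frac{T_{n-1}}{2(n-1)},\qquad n\ge2.
\]
For $k>i$, induction on $i$ and parity give
\begin{equation}\label{eq:S}
\|S^iT_k\|_1\le(k-i)^{-i},\qquad S^iT_k(1)=(-1)^i\prod_{j=1}^i\frac{2j-1}{k^2-j^2},\qquad |S^iT_k(-1)|=|S^iT_k(1)|.
\end{equation}
Each integration thus gains $k^{-1}$ in norm but $k^{-2}$ at the endpoints. These two rates are recorded by the nondecreasing functions
\[
\Phi_0(s)=1,\qquad \Phi_k(s)=\min\big\{1,\ (s/k)^{2m+1}+(s/k^2)^\nu\big\}\quad(k\ge1).
\]

\begin{proposition}\label{prop:semigroup}
For $t\in\Sigma$, $0\le i\le2m$, $\star\in\{1,\infty\}$ and $k\in\N_0$,
\[
\|\pa_x^iE(t)f\|_\star\le C_2e^{\omega_0|t|}s^i\|f\|_\star,\qquad
\|\pa_x^iE(t)T_k\|_1\le C_2C_3e^{\omega_0|t|}s^i\Phi_k(s).
\]
\end{proposition}

\begin{proof}
Write $i=2ln+i'$ with $0\le i'<2l$. Then
\begin{equation}\label{eq:dE}
\pa_x^iE(t)f=\frac{\pm1}{2\pi\ii}\int_\Gamma e^{t\zeta}\zeta^n\pa_x^{i'}(\zeta+A)^{-1}f\,d\zeta.
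\end{equation}
On $\Gamma$ put $\xi=|\zeta|^{1/2l}$ and $\tau=(\xi/s)^{2l}\ge1$. We have $|e^{t\zeta}|\le e^{1+\omega_0|t|}$ on the arc and $|e^{t\zeta}|\le e^{-\tau\sin\delta}$ on the rays. Therefore
\begin{equation}\label{eq:contour}
\frac1{2\pi}\int_\Gamma|e^{t\zeta}|\,\tau^{2p+1}\frac{|d\zeta|}{|\zeta|}\le e^{1+\omega_0|t|}+\frac{(2p)!}{\pi(\sin\delta)^{2p+1}}\le\frac{C_2}{C_1}e^{\omega_0|t|}.
\end{equation}
Since $\xi^i\le s^i\tau^p$ and $C_\infty\le C_1$, the first bound follows from Proposition~\ref{prop:interval}. It implies the second one if $k\le4Ks$, because then $C_3\Phi_k(s)\ge1$.

Assume now that $k>4Ks$, so that $k>4K$. Let $w_j=(-1)^{lj}S^{2lj}T_k$ and $w(\zeta)=\sum_{j=1}^{p+1}(-\zeta)^{j-1}w_j$. As $Aw_j=w_{j-1}$, the function $u(\zeta)=(\zeta+A)^{-1}T_k-w(\zeta)$ solves
\[
(\zeta+A)u=(-\zeta)^{p+1}w_{p+1},\qquad Bu=-Bw.
\]
For $j\le K$, \eqref{eq:S} and $(2j-1)!!\le j^j$ give $\|S^jT_k\|_1\le(2/k)^j$ and $|S^jT_k(\pm1)|\le(2K/k^2)^j$. The operators $B$ have order at most $2l-\nu$, so Proposition~\ref{prop:interval} yields
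\[
\|\pa_x^{i'}u(\zeta)\|_1\le C_1\xi^{i'-2l}\Psi(\xi),\qquad \Psi(\xi)=\Big(\frac{2\xi}k\Big)^K+\frac54\sum_{j=\nu}^K\Big(\frac{2K\xi}{k^2}\Big)^j.
\]
The function $w$ is a polynomial in $\zeta$, so it contributes nothing to~\eqref{eq:dE}. Using $\Psi(\xi)\le\tau^{p+1}\Psi(s)$ and~\eqref{eq:contour}, we get $\|\pa_x^iE(t)T_k\|_1\le C_2e^{\omega_0|t|}s^i\Psi(s)$. Finally, $s/k<1/(4K)$ and $2Ks/k^2\le1/2$, whence
\[
\Psi(s)\le2^K(s/k)^{2m+1}+\tfrac52(2K)^\nu(s/k^2)^\nu\le C_3\Phi_k(s).\qedhere
\]
\end{proof}

\subsection{Compactness estimates on the cube}\label{ssec:cube}

We return to arbitrary $d$ and define
\[
\rho_0=\Big(\frac{2d}{\sin2\delta}\Big)^{1/2l}\xi_0,\qquad
C_4=\frac{2l\,\max_{y\ge0}(1+y)^{p+1}e^{-y/2}}{(p-1)!\,(\sin2\delta)^p},\qquad C_*=4\,C_2^d\,C_3\,C_4.
\]
These constants depend only on $d,l,p$ and, in the case of $\rho_0$, on $b$.

\begin{theorem}\label{th:resolvent}
Let $\Re\lambda\ge0$ and $\rho=|\lambda|^{1/2m}\ge\rho_0$. Then $\lambda-L:\cD\to C(\bO)$ is bijective, and its inverse $R(\lambda)$ satisfies~\eqref{eq:main} for all $|\alpha|<2m$ and $k\in\N_0^d$.
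\end{theorem}

\begin{proof}
\emph{Step 1: an integral formula.} A bounded operator on $C[-1,1]$ acts on $C(\bO)$ in the variable $x_a$ with the same norm, and operators acting in different variables commute. The same is true for $\cW$. Let $E_a(t)$ be the semigroup of $-A_a$ and $\cE(t)=\prod_aE_a(t)$. If $\alpha_a\le2m$ for all $a$, Proposition~\ref{prop:semigroup} gives
\begin{align}
\|\pa^\alpha\cE(t)f\|_\star&\le C_2^de^{d\omega_0|t|}s^{|\alpha|}\|f\|_\star,\label{eq:E1}\\
\|\pa^\alpha\cE(t)T_k\|_1&\le C_2^dC_3e^{d\omega_0|t|}s^{|\alpha|}\Phi_{|k|_\infty}(s).\label{eq:E2}
\end{align}
The function $\cE(t)f$ is smooth on $\bO$. It satisfies all the boundary conditions in~\eqref{eq:pde}, since $A^n\cE(t)$ is a sum of operators $\prod_aA_a^{n_a}E_a(t)$.

Factor $\lambda+z^p=\prod_{n=1}^p(\mu_n+z)$. Then $|\mu_n|=\rho^{2l}$ and $|\arg\mu_n|\le\pi-4\delta$. Let $\Lambda_n\subset\Sigma$ be the ray $\arg t=-\frac12\arg\mu_n$, and set
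\begin{equation}\label{eq:R}
R(\lambda)=\int_{\Lambda_1}\!\cdots\int_{\Lambda_p}e^{-\sum_n\mu_nt_n}\,\cE(t)\,dt_1\cdots dt_p,\qquad t=t_1+\dots+t_p\in\Sigma.
\end{equation}
We claim that every nondecreasing function $F\ge0$ satisfies
\begin{equation}\label{eq:transfer}
\int_{\Lambda_1}\!\cdots\int_{\Lambda_p}\big|e^{-\sum_n\mu_nt_n}\big|\,e^{d\omega_0|t|}F(s(t))\,|dt_1|\cdots|dt_p|\le C_4\int_\rho^\infty F(s)\,s^{-2m}\,\frac{ds}s.
\end{equation}
To see this, let $y=\rho^{2l}\sin(2\delta)\sum_n|t_n|$. Then $\Re\sum_n\mu_nt_n\ge y$ and $|t|\ge\rho^{-2l}y$, while $d\omega_0|t|\le y/2$ because $\rho\ge\rho_0$. In particular $s(t)\le\rho(1+1/y)^{1/2l}$. The left side of~\eqref{eq:transfer} is thus at most
\[
\frac{\rho^{-2m}}{(p-1)!\,(\sin2\delta)^p}\int_0^\infty y^{p-1}e^{-y/2}F\big(\rho(1+1/y)^{1/2l}\big)\,dy.
\]
The substitution $s=\rho(1+1/y)^{1/2l}$ turns $\rho^{-2m}y^{p-1}dy$ into $2l(1+y)^{p+1}s^{-2m}|ds|/s$, which proves the claim. By~\eqref{eq:E1} and~\eqref{eq:transfer}, the integral defining $R(\lambda)f$ converges in $C^{2m-1}(\bO)$ for all $f\in C(\bO)$. Hence $R(\lambda)f$ satisfies the boundary conditions.

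\emph{Step 2: surjectivity.} Let $\Pi=\prod_a(\omega_0+A_a)^{-1}$. This operator is injective on $C(\bO)$, the operator $A\Pi$ is bounded and commutes with $\cE(t)$, and $\cE(t)\Pi\to\Pi$ in norm as $t\to0$ in $\Sigma$. It follows that $\cE(t)f=\prod_a(\omega_0+A_a)\,\cE(t)\Pi f$ tends to $f$ in the sense of distributions. Put $R_n=\int_{\Lambda_n}e^{-\mu_nt}\cE(t)\,dt$. Since $(\mu_n+A)e^{-\mu_nt}\cE(t)f=-\frac d{dt}\big(e^{-\mu_nt}\cE(t)f\big)$, we have $(\mu_n+A)R_nf=f$. As $R(\lambda)=R_1\cdots R_p$, we obtain $(\lambda-L)R(\lambda)f=f$ and $R(\lambda)f\in\cD$.

\emph{Step 3: injectivity.} Suppose first that $v\in C^{2l-1}(\bO)$ satisfies $Av=-\mu_nv$ and all the conditions $Bv=0$. Let $g=\prod_ag_a(x_a)$ be a product of polynomials. The adjoint of a uniquely solvable two-point problem is uniquely solvable, so there is a test product $\phi$ with $(\omega_0+A_a)\phi_a=g_a$. Integrating by parts one variable at a time, we find $\int(\Pi v)g=\int v\phi$ and $\int(A\Pi v)g=\int v\,A\phi$. Since $g$ is arbitrary, \eqref{eq:green} shows that $A\Pi v=-\mu_n\Pi v$. Therefore $e^{-\mu_nt}\cE(t)\Pi v$ is constant on $\Lambda_n$. It tends to $\Pi v$ at the origin and to $0$ at infinity, so $v=0$. If now $v\in\cD$ and $(\lambda-L)v=0$, this applies successively to $\prod_{j>n}(\mu_j+A)v$ for $n=1,\dots,p$, and gives $v=0$.

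\emph{Step 4: the estimate.} Let $n=|k|_\infty$, $h=2m-|\alpha|$ and $\sigma=\sigma_{|\alpha|}=\min\{h,2\nu\}$. By~\eqref{eq:E2} and~\eqref{eq:transfer},
\[
\|\pa^\alpha R(\lambda)T_k\|_1\le\frac{C_*}4\int_\rho^\infty s^{-h}\Phi_n(s)\,\frac{ds}s.
\]
The integral is at most $\rho^{-h}$. If $n\ge1$, the inequalities $1\le\sigma\le2m$ and $\sigma/2\le\nu$ give
\[
\Phi_n(s)\le(s/n)^\sigma\min\{s/n,\ n/s\}+(s/n^2)^{\sigma/2}.
\]
Because $\sigma\le h$ and $\rho\ge1$, each of these two terms contributes at most $2\rho^{\sigma-h}n^{-\sigma}$ to the integral. This proves~\eqref{eq:main}.
\end{proof}

The rate of decay in $k$ cannot be improved, even if the output is only measured in the supremum norm. The proof is in Appendix~\ref{app:sharp}.

\begin{proposition}\label{prop:sharp}
Fix $\lambda$ as in Theorem~\ref{th:resolvent} and $0\le j<2m$. There is $c_0>0$ such that, for all large $n$,
\[
\max_{|k|_\infty=n}\ \max_{|\alpha|\le j}\|\pa^\alpha R(\lambda)T_k\|_\infty\ge c_0\,n^{-\sigma_j}.
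\]
\end{proposition}

\subsection{Regularity of steady states and eigenfunctions}\label{ssec:regularity}

We need to know that working in $\cW$ loses no steady state and no eigenvalue. For $d=1$ this follows from smoothness. On a cube, solutions are usually singular along the edges, so we argue by interpolation.

\begin{proposition}\label{prop:regularity}
If $v$ is a steady state, or a generalized eigenfunction of the linearization at a steady state, then $\pa^\alpha v\in\cW$ for all $|\alpha|<2m$.
\end{proposition}

\begin{proof}
For $\theta\in[0,1]$ and $g\in\cW$, let $[g]_\theta=\|g\|_\infty^{1-\theta}\|g\|_1^\theta$. Let $\cY_\theta$ be the space of sums $\sum_jg_j$ with $g_j\in\cW$ and $\sum_j[g_j]_\theta<\infty$, normed by the infimum of the latter sums (compare the $J$-method in~\cite[Chapter 3]{BL}). It is a Banach space, and an algebra because $[gg']_\theta\le[g]_\theta[g']_\theta$. Moreover, $\cW=\cY_1\subset\cY_\theta\subset\cY_0=C(\bO)$.

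Let $|\alpha|<2m$. By~\eqref{eq:embed} and~\eqref{eq:E1}, $\|\pa^\alpha\cE(t)g\|_1\le Ce^{d\omega_0|t|}s^{|\alpha|+d}\|g\|_\infty$. Let $\theta'=\theta+\frac1{2d}\le1$. We raise this inequality to the power $\frac1{2d}$, and the two inequalities~\eqref{eq:E1} to the powers $\theta$ (for $\star=1$) and $1-\theta'$ (for $\star=\infty$). Their product is
\[
[\pa^\alpha\cE(t)g]_{\theta'}\le Ce^{d\omega_0|t|}s^{|\alpha|+1/2}[g]_\theta.
\]
Take $\omega=\rho_0^{2m}$. Since $|\alpha|+\frac12<2m$, \eqref{eq:transfer} shows that $\pa^\alpha R(\omega)$ maps $\cY_\theta$ into $\cY_{\theta'}$.

A steady state satisfies $v=R(\omega)(\omega v+Q(v))$. If all its derivatives of order less than $2m$ lie in $\cY_\theta$, then so does $Q(v)$, and hence they lie in $\cY_{\theta'}$. Starting from $\theta=0$, we reach $\cW$ in $2d$ steps. We only used that $Q$ is a polynomial in these derivatives with coefficients in $\cW$. The argument therefore also applies to $Hw=\lambda w+f$ with $f\in\cW$, and then along every Jordan chain.
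\end{proof}

\section{Validation of steady states}\label{sec:NK}

We now turn Theorem~\ref{th:resolvent} into a finite test. Section~\ref{ssec:poly} explains how the resolvent is approximated by polynomials, and Section~\ref{ssec:cert} contains the test and the Newton--Kantorovich argument.

\subsection{Polynomial approximation of the resolvent}\label{ssec:poly}

Fix $\rho\ge\rho_0$, and write $\omega=\rho^{2m}$, $R=R(\omega)$ and $\sigma=\sigma_q$. Let $X$ be the Banach space of functions $v\in C^q(\bO)$ such that
\[
\|v\|_X=\max_{|\alpha|\le q}\rho^{2m-|\alpha|}\|\pa^\alpha v\|_1<\infty.
\]
Put $\eta_k=C_*\min\{1,\rho/|k|_\infty\}^\sigma$ and $|f|_\eta=\sum_k\eta_k|f_k|$. Theorem~\ref{th:resolvent} gives
\begin{equation}\label{eq:RX}
\|Rf\|_X\le|f|_\eta,\qquad \|R(\lambda)\|_{\cW\to X}\le C_*\quad\text{if }\Re\lambda\ge0\text{ and }|\lambda|\ge\omega.
\end{equation}
In particular, $R:\cW\to X$ is compact.

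Call a polynomial \emph{admissible} if it satisfies the boundary conditions in~\eqref{eq:pde}. For such a polynomial $g$,
\begin{equation}\label{eq:residual}
\|g-Rf\|_X\le|(\omega-L)g-f|_\eta.
\end{equation}
The weight is essential here. For the Dirichlet Laplacian on a square, $(\omega-L)g$ vanishes at the corners, so the residual cannot in general be made small in $\cW$.

\begin{lemma}\label{lem:density}
For every real $f\in\cW$ there are real admissible polynomials $g_n$ with $|(\omega-L)g_n-f|_\eta\to0$.
\end{lemma}

\begin{proof}
By density and by taking real parts, it suffices to find complex polynomials for $f=T_k$. As $\tau\downarrow0$, the functions $\cE(\tau)T_k$ stay bounded in $\cW$ and tend to $T_k$ as distributions. They therefore converge weakly-$*$ in $L^\infty$, so that each Chebyshev coefficient converges. Since the weights $\eta$ tend to zero, $|\cE(\tau)T_k-T_k|_\eta\to0$.

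It remains to show that, for fixed $\tau>0$, the function $R\cE(\tau)T_k$ lies in the closure of the admissible polynomials for the norm $\max_{|\alpha|\le2m}\|\pa^\alpha\cdot\|_1$. In one variable, polynomials are dense for this norm: truncate the series of the highest derivative and integrate. Hence the polynomials satisfying $BA_a^nu=0$ for $n<p$ are dense in the closed subspace of finite codimension defined by these conditions. A product of such polynomials, one in each variable, is admissible. Thus $\cE(\tau+t)T_k$ belongs to the closure for every $t\in\Sigma$. So does $R\cE(\tau)T_k$, because the integral~\eqref{eq:R} applied to $\cE(\tau)T_k$ converges in this norm by~\eqref{eq:E1}.
\end{proof}

\subsection{Certificates}\label{ssec:cert}

Let $N\in\N$ and $r>0$, and let $\bv$ and $G_k$, $|k|_\infty\le N$, be real admissible polynomials. One should think of $\bv$ as an approximate steady state and of $G_k$ as an approximation of $RT_k$. Define $G:\cW\to X$ by $GT_k=G_k$ for $|k|_\infty\le N$ and $GT_k=0$ otherwise, and set
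\begin{gather*}
Y=|L\bv+Q(\bv)|_\eta,\qquad Z_0=\sum_{|\alpha|\le q}\rho^{|\alpha|-2m}\|Q_\alpha(\bv)\|_1,\\
\varepsilon=\max\Big\{\max_{|k|_\infty>N}\eta_k,\ \max_{|k|_\infty\le N}|(\omega-L)G_k-T_k|_\eta\Big\}.
\end{gather*}
Next, expand each $Q_\alpha(\bv+w)-Q_\alpha(\bv)$ in monomials of the derivatives of $w$. Replace each coefficient by its $\cW$ norm and each $\pa^{\alpha'}w$ by $\rho^{|\alpha'|-2m}r$, and add the results with weights $\rho^{|\alpha|-2m}$. This defines a polynomial $Z(r)$ with $Z(0)=0$, whose coefficients depend continuously on $\bv\in X$. The algebra property, \eqref{eq:RX} and~\eqref{eq:residual} give, for $\|v-\bv\|_X\le r$,
\begin{equation}\label{eq:bounds}
\|DQ(\bv)\|_{X\to\cW}\le Z_0,\qquad\|DQ(v)-DQ(\bv)\|_{X\to\cW}\le Z(r),\qquad\|R-G\|_{\cW\to X}\le\varepsilon.
\end{equation}
Finally, we introduce a half-disk and a matrix pencil of size $(N+1)^d$, acting on $\pi^{\le N}\cW$:
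\[
\DD=\{\lambda\in\C:\Re\lambda>0,\ |\lambda|<\omega\},\qquad M(\lambda)=I-\pi^{\le N}\big(DQ(\bv)+\omega-\lambda\big)G.
\]

\begin{definition}\label{def:cert}
The data $(\rho,N,r,\bv,(G_k))$ form a \emph{certificate}. Let
\[
\bar\kappa=1+3\max_{\lambda\in\pa\DD}\ \max_{|k|_\infty\le N}\|GM(\lambda)^{-1}T_k\|_X,
\]
with $\bar\kappa=\infty$ if $M$ is singular somewhere on $\pa\DD$. The certificate is \emph{valid} if
\begin{equation}\label{eq:valid}
C_*\big(Z_0+Z(r)\big)<1\qquad\text{and}\qquad\bar\kappa\,\Big(3\varepsilon+C_*Z(r)+\frac Yr\Big)<1.
\end{equation}
\end{definition}

Only polynomials and finite matrices occur in~\eqref{eq:valid}, and the inequalities are strict. When they hold, they can thus be verified in interval arithmetic on a finite subdivision of $\pa\DD$.

\begin{theorem}\label{th:existence}
If the certificate is valid, then~\eqref{eq:pde} has exactly one steady state $\tv$ with $\|\tv-\bv\|_X\le r$.
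\end{theorem}

\begin{proof}
Let $\cK_v(\lambda)=DQ(v)+\omega-\lambda:X\to\cW$, and consider on $X$ the operators
\[
\cP_v(\lambda)=I-R\,\cK_v(\lambda),\qquad\bar\cP(\lambda)=I-G\,\cK_{\bv}(\lambda).
\]
The first inequality in~\eqref{eq:valid} implies $Z_0<1$, so $\|\cK_{\bv}(\lambda)\|\le3$ for $|\lambda|\le\omega$. By~\eqref{eq:bounds},
\begin{equation}\label{eq:close}
\|\cP_v(\lambda)-\bar\cP(\lambda)\|\le3\varepsilon+C_*Z(r)\qquad\text{for }|\lambda|\le\omega,\ \|v-\bv\|_X\le r.
\end{equation}
Direct multiplication shows that $\bar\cP(\lambda)^{-1}=I+GM(\lambda)^{-1}\pi^{\le N}\cK_{\bv}(\lambda)$ on $\pa\DD$. Hence
\begin{equation}\label{eq:inv}
\|\bar\cP(\lambda)^{-1}\|\le\bar\kappa\qquad\text{for }\lambda\in\pa\DD,
\end{equation}
and in particular for $\lambda=0$.

The steady states are the real zeros in $X$ of $\cF(v)=v-R(\omega v+Q(v))$. We have $D\cF(v)=\cP_v(0)$, and $\cF(\bv)=-R(L\bv+Q(\bv))$ has norm at most $Y$. On the ball of center $\bv$ and radius $r$, the map $v\mapsto v-\bar\cP(0)^{-1}\cF(v)$ therefore has Lipschitz constant at most $\bar\kappa(3\varepsilon+C_*Z(r))$, and it moves $\bv$ by at most $\bar\kappa Y$. By~\eqref{eq:valid} it is a contraction of that ball. It preserves real functions, so its fixed point is real.
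\end{proof}

\section{Stability}\label{sec:stability}

In Section~\ref{ssec:count} we show that a valid certificate already determines the Morse index. The converse, that valid certificates exist for all hyperbolic steady states, is proved in Section~\ref{ssec:complete}.

\subsection{Counting the unstable eigenvalues}\label{ssec:count}

\begin{theorem}\label{th:count}
Let the certificate be valid, and let $\tv$ be the steady state of Theorem~\ref{th:existence}. Then $\tv$ is hyperbolic, all its unstable eigenvalues lie in $\DD$, and its Morse index is the number of roots of $\det M$ in $\DD$, counted with multiplicity.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:regularity}, all generalized eigenfunctions of $H$ belong to $X$. For $w\in X$ and $f\in\cW$,
\begin{equation}\label{eq:equiv}
\cP_{\tv}(\lambda)w=Rf\qquad\Longleftrightarrow\qquad w\in\cD\text{ and }(\lambda-H)w=f.
\end{equation}
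If $Hw=\lambda w$ with $\Re\lambda\ge0$ and $|\lambda|\ge\omega$, then $w=R(\lambda)DQ(\tv)w$. By~\eqref{eq:RX} we get $\|w\|_X\le C_*(Z_0+Z(r))\|w\|_X$, and so $w=0$.

For $t\in[0,1]$, let $\cP^t(\lambda)=(1-t)\bar\cP(\lambda)+t\cP_{\tv}(\lambda)$. By~\eqref{eq:valid}, \eqref{eq:close} and~\eqref{eq:inv}, this operator is invertible for $\lambda\in\pa\DD$. Taking $t=1$ proves the first two assertions. Since $0\in\pa\DD$, we can write
\[
\cP^t(\lambda)=\cP^t(0)(I-\lambda\cM_t),\qquad\cM_t=-\cP^t(0)^{-1}\big((1-t)G+tR\big).
\]
The operators $\cM_t$ are compact on $X$ and continuous in $t$. Their spectra are uniformly bounded and avoid the boundary of the set $\{1/\lambda:\lambda\in\DD\}$, which lies at positive distance from $0$. The Riesz projections associated with this set then have finite rank and are continuous in $t$. Their rank, which is the total algebraic multiplicity of the eigenvalues in the set, is therefore constant~\cite[Chapter IV, Theorem 3.16]{Kato}.

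By~\eqref{eq:equiv}, $\cM_1$ is the restriction of $H^{-1}$ to $X$, so for $t=1$ this rank is the Morse index. For $t=0$, the identity $\bar\cP(\lambda)G=GM(\lambda)\pi^{\le N}$ gives $\cM_0=-GM(0)^{-1}\pi^{\le N}$. This operator has the same nonzero eigenvalues, with the same algebraic multiplicities, as the matrix $-M(0)^{-1}\pi^{\le N}G$. As $M(\lambda)=M(0)+\lambda\pi^{\le N}G$, these are the reciprocals of the roots of $\det M$.
\end{proof}

\begin{remark}
Individual eigenvalues can be enclosed in the same way. If the maximum defining $\bar\kappa$ also runs over the boundary of a closed disk contained in $\{0<|\lambda|\le\omega\}$, the proof shows that this disk contains as many eigenvalues of $H$ as roots of $\det M$.
\end{remark}

\subsection{Every hyperbolic steady state can be validated}\label{ssec:complete}

We measure the size and the conditioning of the linearization at a hyperbolic steady state $\tv$ by
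\[
\beta=\max\Big\{1,\ \max_{|\alpha|\le q}\|Q_\alpha(\tv)\|_1^{1/(2m-|\alpha|)}\Big\},\qquad
\kappa=1+\beta^{2m}\sup_{\lambda\in\ii\R}\|(\lambda-H)^{-1}\|_{\cW\to\cW}.
\]

\begin{theorem}\label{th:complete}
There is an explicit constant $C$, depending only on $d,l,p,q$ and $b$, with the following property. Let $\tv$ be any hyperbolic steady state of~\eqref{eq:pde}. Then $\beta$ and $\kappa$ are finite. For every
\[
N\ge C\,\beta\,\kappa^{1/\sigma_q}
\]
and every sufficiently small $r>0$, there is a valid certificate with these values of $N$ and $r$ such that $\|\tv-\bv\|_X\le r$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:regularity} shows that $\tv\in X$ and $\beta<\infty$. Let $C_5=\max\{\rho_0,2C_*\binom{d+q}{d}\}$ and $\rho=C_5\beta$. Then
\begin{equation}\label{eq:half}
C_*\sum_{|\alpha|\le q}\rho^{|\alpha|-2m}\|Q_\alpha(\tv)\|_1\le\frac12.
\end{equation}
As in the previous proof, $H$ has no eigenvalue with $\Re\lambda\ge0$ and $|\lambda|\ge\omega$. For such $\lambda$, and for all $\lambda\in\ii\R$, the operator $\cP_{\tv}(\lambda)$ is an injective compact perturbation of the identity. It is thus invertible, and $(\lambda-H)^{-1}=\cP_{\tv}(\lambda)^{-1}R:\cW\to X$ is continuous in $\lambda$.

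Let $w=(\lambda-H)^{-1}f$. If $\Re\lambda\ge0$ and $|\lambda|\ge\omega$, then $w=R(\lambda)(f+DQ(\tv)w)$, and~\eqref{eq:half} gives $\|w\|_X\le2C_*\|f\|_1$. In particular $\kappa<\infty$. If $\lambda\in\ii\R$ and $|\lambda|\le\omega$, then $w=R(f+DQ(\tv)w+(\omega-\lambda)w)$, so that
\[
\|w\|_X\le2C_*\big(\|f\|_1+2\omega\|w\|_1\big)\le2C_*(1+2C_5^{2m})\,\kappa\,\|f\|_1.
\]
Since $\cP_{\tv}(\lambda)^{-1}=I+(\lambda-H)^{-1}\cK_{\tv}(\lambda)$, we conclude that
\[
\|\cP_{\tv}(\lambda)^{-1}\|\le C_6\kappa\quad\text{on }\pa\DD,\qquad C_6=1+6C_*(1+2C_5^{2m}).
\]

We claim that a certificate is valid as soon as
\begin{equation}\label{eq:suff}
\|\tv-\bv\|_X\le r,\qquad C_*(Z_0+Z(r))<1,\qquad3\varepsilon+C_*Z(r)+\frac Yr<\frac1{13\,C_*C_6\kappa}.
\end{equation}
Indeed, \eqref{eq:close} then holds for $v=\tv$, so $\bar\cP(\lambda)$ is invertible on $\pa\DD$ with $\|\bar\cP(\lambda)^{-1}\|\le2C_6\kappa$. If $M(\lambda)u=0$, then $\bar\cP(\lambda)Gu=0$, hence $Gu=0$ and $u=\pi^{\le N}\cK_{\bv}(\lambda)Gu=0$. So $M(\lambda)$ is invertible, and $GM(\lambda)^{-1}=\bar\cP(\lambda)^{-1}G$ on $\pi^{\le N}\cW$. As $\|G\|\le C_*+\varepsilon\le2C_*$, we obtain $\bar\kappa\le13\,C_*C_6\kappa$, which proves the claim.

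Now take $C=C_5(78\,C_*^2C_6)^{1/\sigma}$. For $N\ge C\beta\kappa^{1/\sigma}$, Lemma~\ref{lem:density} provides polynomials $G_k$ such that
\[
3\varepsilon\le3C_*(\rho/N)^\sigma\le\frac1{26\,C_*C_6\kappa}.
\]
Apply the same lemma to $f=\omega\tv+Q(\tv)$, and let $\bv$ run through the resulting sequence. By~\eqref{eq:residual}, $\bv\to Rf=\tv$ in $X$, and
\[
Y\le|f-(\omega-L)\bv|_\eta+C_*\|\omega(\bv-\tv)+Q(\bv)-Q(\tv)\|_1\longrightarrow0.
\]
Moreover, the limit of $C_*Z_0$ is at most $1/2$ by~\eqref{eq:half}, and the coefficients of $Z$ stay bounded. For each small enough $r$, the conditions~\eqref{eq:suff} therefore hold far enough along the sequence.
\end{proof}

\subsection{Summary}

Theorems~\ref{th:existence}, \ref{th:count} and~\ref{th:complete} show that a steady state of~\eqref{eq:pde} is enclosed by a valid certificate if and only if it is hyperbolic, and that every such certificate gives its Morse index. The operator $L$ may have a kernel, the eigenvalues of $H$ may be multiple or defective, and no information on the spectrum is needed in advance.

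\section{Examples}\label{sec:examples}

We close with two special cases. The first gives a direct input for the algorithms of~\cite{BCZ}, and the second indicates where the present framework stops.

\subsection{Equations on an interval}

For $d=p=1$, the supremum norm part of Proposition~\ref{prop:interval} gives an admissible $\lambda_{\max}$ for~\cite[Theorems 4.6 and 4.9]{BCZ} with moderate constants, for all equations and boundary conditions at once.

\begin{proposition}
Let $d=p=1$ and $c=\sin\frac\pi{4m}$, and let $\tv$ be a steady state. Suppose that
\[
\rho\ge\max\{4^mb,\ m/c\}\qquad\text{and}\qquad\frac{3\cdot4^m}{2c}\sum_{i\le q}\|Q_i(\tv)\|_\infty\,\rho^{i-2m}<1.
\]
Then every eigenvalue of $H$ with $\Re\lambda\ge0$ satisfies $|\lambda|<\rho^{2m}$.
\end{proposition}

\begin{proof}
Let $Hw=\lambda w$ with $\Re\lambda\ge0$ and $|\lambda|\ge\rho^{2m}$, and put $f=DQ(\tv)w$, so that $(\lambda+A)w=f$. Proposition~\ref{prop:interval} with $\delta=\pi/2$ gives $\|w^{(i)}\|_\infty\le C_\infty\rho^{i-2m}\|f\|_\infty$. Inserting this in the definition of $f$ forces $f=0$, and then $w=0$.
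\end{proof}

For the equation $\pa_tv=\pa_x^2v+v^2+1$ of~\cite[Section 5.1]{BCZ}, where $\|Q_0(\tv)\|_\infty\le1.43$, this gives $\lambda_{\max}=12.2$. The Gershgorin computation made there only requires $4.6\cdot10^{-3}<1/\lambda_{\max}$, so the general bound is sufficient.

\subsection{The Laplacian on a cube}\label{ssec:limits}

For $l=p=1$ we have $\sigma_j=2-j$ for any combination of Dirichlet, Neumann and Robin faces. Estimate~\eqref{eq:main} becomes
\[
\|\pa^\alpha(\lambda-\Delta)^{-1}T_k\|_1\le C_*\max\{|\lambda|^{1/2},|k|_\infty\}^{|\alpha|-2},\qquad|\alpha|\le1,
\]
which is, up to the constant, the estimate for Fourier modes on the torus.

For Dirichlet conditions on a square, $R(\lambda)T_0$ is not in $C^2(\bO)$, because a $C^2$ function vanishing on the boundary has $(\lambda-\Delta)v=0$ at the corners. Thus neither $|\alpha|=2m$ nor geometric weights on the coefficients can be allowed in Theorem~\ref{th:resolvent}. Nor does the theorem extend to all elliptic boundary conditions with constant coefficients.

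\begin{example}
Translate the square to $(0,2)^2$. Impose $\pa_{x_1}v+\pa_{x_2}v=0$ on $\{x_1=0\}$ and $v=0$ on the other sides. Let $\chi$ be smooth, supported in $(-\frac12,\frac12)$ and equal to $1$ near $0$. The function
\[
v=\chi(x_1)\chi(x_2-x_1)\,\Im\sqrt{x_1+\ii x_2}
\]
satisfies these conditions and $\Delta v\in C^\infty(\bO)$, but $\nabla v$ is unbounded. If $v_1\in\cD$ had the same Laplacian, we could take it real, and the harmonic function $u=v-v_1$ would satisfy $\int|\nabla u|^2=\int_0^2u\,\pa_{x_2}u\,(0,x_2)\,dx_2=0$, which is absurd. The same identity shows that $\Delta$ is injective on $\cD$. So $\Delta:\cD\to C(\bO)$ is injective and not onto. If some $\lambda-\Delta$ were bijective, its inverse would be compact on $C(\bO)$ by the closed graph theorem, in contradiction with the Fredholm alternative.
\end{example}

Two questions remain open. Some natural problems without product structure, such as $\Delta^2$ with clamped edges for $d\ge2$, are neither covered by~\eqref{eq:pde} nor ruled out by this example. Also, our value of $C_*$ proves that the test succeeds for some finite $N$, but it is far too large for practical use. An implementation would need sharper constants in~\eqref{eq:main}, which can be substituted directly in Sections~\ref{sec:NK} and~\ref{sec:stability}.

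\appendix

\section{Proof of Lemma~\ref{lem:first}}\label{app:first}

The reflection $x\mapsto-x$ is an isometry of $\cW$, so we may assume that $\Re z>0$ and $c=\Re z/|z|$. By linearity it suffices to solve $u'=zu-T_k$. For $k=0$ take $u=1/z$. Let $k\ge1$. We look for $g=u'$ in the form $\sum_{n\ge1}g_nT_n$. With $g_0=0$, the primitives of $g$ have coefficients $(g_{n-1}-g_{n+1})/(2n)$ for $n\ge1$. Hence $u=(g+T_k)/z$ is a solution provided that
\begin{equation}\label{eq:rec}
g_{n-1}-g_{n+1}=\frac{2n}z\,(g_n+\delta_{n,k}),\qquad n\ge1.
\end{equation}
Take $n_*>k$ with $n_*-k$ odd, and impose~\eqref{eq:rec} for $n\le n_*$, with $g_{n_*+1}=0$. We prove that this finite system has a solution with $\sum_n|g_n|\le13c^{-2}$. A diagonal argument as $n_*\to\infty$ and Fatou's lemma then give the first assertion.

Put $\epsilon=2/|z|$, $x_n=|g_n|$, $U=\sum_nnx_n^2$ and $F_n=\Re(g_n\bar g_{n+1})$. Multiplying~\eqref{eq:rec} by $\bar g_n$ gives
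\begin{equation}\label{eq:flux}
F_{n-1}-F_n=c\epsilon nx_n^2+\delta_{n,k}\Re(2k\bar g_k/z),\qquad F_0=F_{n_*}=0.
\end{equation}
Without the source term, summation over $n$ would give $U=0$, so the system is uniquely solvable. With it, summation gives $cU\le kx_k$, and hence $x_k\le1/c$. For $n>k$, \eqref{eq:rec} implies
\[
x_{n-1}^2-x_{n+1}^2\le\epsilon nx_n(x_{n-1}+x_{n+1})\le\epsilon n\big(x_n^2+\tfrac12x_{n-1}^2+\tfrac12x_{n+1}^2\big).
\]
Summing over $n=k+1,k+3,\dots,n_*$ yields $x_k^2\le\epsilon U$. Together with $cU\le kx_k$, this shows that
\begin{equation}\label{eq:energy}
U\le\epsilon k^2c^{-2}.
\end{equation}

We next bound $W=\sum_{n\ne k}nx_n$. Let $y_n=|F_n|^{1/2}\le(x_n+x_{n+1})/2$. By~\eqref{eq:flux},
\begin{equation}\label{eq:y}
y_n^2=c\epsilon\sum_{j\le n}jx_j^2\quad(n<k),\qquad y_n^2=c\epsilon\sum_{j>n}jx_j^2\quad(n\ge k).
\end{equation}
For $n\ne k$ we thus have $c\epsilon(nx_n)^2=|y_n-y_{n-1}|\cdot n(y_n+y_{n-1})$, and $\sum_{n\ne k}|y_n-y_{n-1}|=y_{k-1}+y_k$. The Cauchy--Schwarz inequality gives
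\[
W^2\le D\sum_{n\ne k}n(y_n+y_{n-1})\le D(2W+kx_k),\qquad D=\frac{y_{k-1}+y_k}{c\epsilon}.
\]
It follows that $W\le2D+kx_k/2$. By~\eqref{eq:energy} and~\eqref{eq:y}, $D\le\sqrt{2U/(c\epsilon)}\le\sqrt2\,kc^{-3/2}$. Therefore
\begin{equation}\label{eq:weighted}
\sum_nnx_n\le\big(2\sqrt2+\tfrac32\big)kc^{-3/2}\le\tfrac{13}3\,kc^{-3/2}.
\end{equation}

It remains to remove the weight for $n<k$. For $2\le i<k$, \eqref{eq:rec} gives $x_{i+1}\ge|x_{i-1}-\epsilon ix_i|$, so that
\[
x_{i-1}^2\le x_{i+1}^2+2\epsilon ix_ix_{i-1}\le x_{i+1}^2+2\epsilon\big(ix_i^2+(i-1)x_{i-1}^2\big).
\]
Let $1\le j\le n<k$. Summing over the indices $i=j+1,j+3,\dots$ which do not exceed $n$, and using~\eqref{eq:y} and $y_n^2\le x_nx_{n+1}$, we get
\[
x_j^2\le\max\{x_n^2,x_{n+1}^2\}+2c^{-1}y_n^2\le c^{-1}(x_n+x_{n+1})^2.
\]
Consequently,
\[
\sum_{j<k}(k-j)x_j=\sum_{n<k}\sum_{j\le n}x_j\le c^{-1/2}\sum_{n<k}n(x_n+x_{n+1})\le2c^{-1/2}\sum_nnx_n.
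\]
Hence $k\sum_nx_n\le3c^{-1/2}\sum_nnx_n$, and~\eqref{eq:weighted} gives $\sum_nx_n\le13c^{-2}$, as required.

The bound on $e_z$ follows from the usual proof of Carlson's inequality. Let $a=\Re z$, $\tau=|z|/\sqrt{2a}$ and $h(\theta)=e_z(\cos\theta)$, and use the normalized $L^2$ norm on $(-\pi,\pi)$. Since $1-\cos\theta\ge2\theta^2/\pi^2$, we have $\|h\|_2^2\le\min\{1,\frac14\sqrt{\pi/a}\}$. An integration by parts gives
\[
\|h'\|_2^2=\frac{\tau^2}{2\pi}\int_{-\pi}^\pi\cos\theta\,|h(\theta)|^2\,d\theta\le\tau^2\|h\|_2^2.
\]
The norm $\|e_z\|_1$ is the sum of the moduli of the Fourier coefficients of $h$. By the Cauchy--Schwarz inequality,
\[
\|e_z\|_1^2\le\big(\tau^2\|h\|_2^2+\|h'\|_2^2\big)\sum_{n\in\mathbb Z}\frac1{\tau^2+n^2}\le2(1+\pi\tau)\|h\|_2^2\le2+\frac{\pi^{3/2}}{2\sqrt2\,c}\le\frac4c.
\]
This completes the proof. \qed

\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

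After relabeling and reflecting the coordinates, we may assume that $\cB_1^+$ contains an operator of the maximal order $2l-\nu$. Let $u_n=R(\lambda)T_{(n,0,\dots,0)}$. We prove one lower bound in the interior and one at the boundary.

Let $\chi\in C_c^\infty(\Omega)$ be nonnegative and nonzero. Then
\[
\int_\Omega\chi\,T_n(x_1)^2=\int_\Omega u_n\,(\lambda-L)\big(\chi T_n(x_1)\big).
\]
The left side tends to $\frac12\int\chi>0$. On the right side we move $j$ of the derivatives in $L$ onto $u_n$. Since $T_n^{(i)}=O(n^i)$ on compact subsets of $(-1,1)$, the result is $O(n^{2m-j}\|u_n\|_{C^j})$. Thus $\|u_n\|_{C^j}\ge c_0n^{j-2m}$ for large $n$.

Next, some jet at $x_1=1$ satisfying the adjoint conditions has a nonzero derivative of order $\nu-1$. Otherwise, by nondegeneracy of the boundary form, the jet whose only nonzero derivative has order $2l-\nu$ would be allowed by $\cB_1^+$, and it is not. Let $\phi_1$ be a smooth function which vanishes near $-1$ and coincides near $1$ with the polynomial of degree less than $2l$ having that adjoint jet. For $a\ge2$, take $\phi_a\in C_c^\infty(-1,1)$ with integral $1$, and let $\phi=\prod_a\phi_a$. Every $A^i\phi$ is a sum of test products, so $p$ applications of~\eqref{eq:green} give
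\[
\int_{-1}^1T_n\phi_1=\int_\Omega u_n\,(\lambda-L)\phi=O(\|u_n\|_\infty).
\]
On the other hand, integration by parts and~\eqref{eq:S} give
\[
\int_{-1}^1T_n\phi_1=\sum_{i=0}^{2\nu}(-1)^i\,S^{i+1}T_n(1)\,\phi_1^{(i)}(1)+O(n^{-2\nu-1}).
\]
Let $i\le\nu-1$ be the least index with $\phi_1^{(i)}(1)\ne0$. By~\eqref{eq:S}, the right side is asymptotic to a nonzero multiple of $n^{-2(i+1)}$. Hence $\|u_n\|_\infty\ge c_0n^{-2\nu}$ for large $n$, after decreasing $c_0$ if necessary. Since $\sigma_j=\min\{2m-j,2\nu\}$, the two bounds prove the proposition. \qed

\end{document}
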